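\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\title{About the stability of syzygy bundles on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\of}{\mathcal{O}}
\newcommand{\pn}{\mathbb{P}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\rk}{\mathrm{rk}\,}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\pn^n$ be a normal complete intersection of positive dimension over an algebraically closed field, and let $M_L$ be the kernel of the evaluation map of $L=\of_X(k)$. We prove that $M_L$ is $\mu$-stable for every $k\geq 1$, unless $X$ is a line or a conic. No assumption is made on the generality of $X$, its multidegree, its Picard group or the characteristic. In particular, the syzygy bundle of $\of_{\pn^n}(k)$ is $\mu$-semistable on $X$ exactly when all the equations of $X$ have degree greater than $k$.
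\end{abstract}

\section{Introduction}

Let $X$ be a normal projective variety over an algebraically closed field $\kk$. To a globally generated line bundle $L$ on $X$ one attaches its syzygy bundle $M_L$, defined by the exact sequence
\begin{equation}\label{syz}
0\longrightarrow M_L\longrightarrow H^0(X,L)\otimes\of_X\longrightarrow L\longrightarrow 0 .
\end{equation}
If $\phi_L:X\to\pn^r$ is the morphism given by $L$, then $\phi_L^*T_{\pn^r}\cong M_L^*\otimes L$. So asking whether $M_L$ is stable amounts to asking the same for the restricted tangent bundle.

On a complex curve of genus $g\geq 2$, the answer is positive for the canonical bundle of a non-hyperelliptic curve, by Paranjape and Ramanan \cite{PR}, and for $\deg L>2g$, by Ein and Lazarsfeld \cite{EL}. Line bundles whose Clifford index is at most that of the curve are studied in \cite{MS}. In higher dimension, Flenner \cite{Fl} proved semistability on $\pn^n$ in characteristic zero (see \cite{Co} for stability in any characteristic), and Camere \cite{Ca} treated K3 and abelian surfaces. Stability for sufficiently positive $L$ is due to Ein, Lazarsfeld and Mustopa \cite{ELM} on surfaces and to Rekuski \cite{Re} in general. For varieties of Picard number one, Jiang and Ren \cite{JR} gave a numerical criterion which covers smooth Fano and Calabi--Yau complete intersections of dimension at least three. Further results in Picard number one, including unstable examples, are due to Sarkar \cite{Sa}.

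In this paper we settle the question for the line bundles $\of_X(k)$ on all normal complete intersections. The usual approach bounds the rank of a subsheaf of $M_L$ by the number of sections of the dual of its determinant. This works well when every divisor is a multiple of the hyperplane class, as on a smooth complete intersection of dimension at least three, and we claim no novelty in that case. On curves it requires precise bounds for all linear series of degree less than $\deg L$. These are provided by Max Noether's theorem for plane curves (compare \cite{LN}), and by \cite{HLU} for $k=1$ and most multidegrees. As far as we know, the problem has remained open for curves of arbitrary codimension in the special range $0<\deg L<2g-2$, and for surfaces of general type with arbitrary Picard number.

We use slope stability with respect to $H=\of_X(1)$. The slope of a torsion-free sheaf $F$ is $\mu(F)=c_1(F).H^{\dim X-1}/\rk F$, and a vector bundle $E$ is $\mu$-stable if $\mu(F)<\mu(E)$ for all subsheaves $F$ with $0<\rk F<\rk E$. Semistability is defined by the weak inequality.

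Our proof needs no information on linear series. In Section \ref{roots} we write the equations of a curve as powers of commuting matrices of linear forms. Such factorizations go back to Childs \cite{Ch} and Backelin--Herzog \cite{BH}, and were used in \cite{HUB} to construct Ulrich modules on complete intersections. In Section \ref{line} we construct a flag of vector bundles on $\pn^1$. In Section \ref{curves} we combine the two to obtain a bundle $T$ such that $M_L\otimes T$ has no cohomology. This gives semistability, by the easy direction of Faltings' criterion \cite{Fa}, and a closer study of $T$ gives the following

\begin{teo}\label{tcurve}
Let $C\subset\pn^n$ be a smooth complete intersection curve of genus $g\geq 1$ and let $L=\of_C(k)$ with $k\geq 1$. Then $M_L$ is stable.
\end{teo}

The only complete intersection curves left out are lines and conics. For them $M_L$ is a sum of copies of $\of_{\pn^1}(-1)$, hence semistable. In Section \ref{higher} we pass to higher dimension and prove the following

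\begin{teo}\label{tvar}
Let $X\subset\pn^n$ be a normal complete intersection of dimension at least $2$ and let $L=\of_X(k)$ with $k\geq 1$. Then $M_L$ is $\mu$-stable.
\end{teo}

As a consequence we obtain an optimal restriction theorem for the syzygy bundles of $\pn^n$ (Corollary \ref{restr}).

\section{Matrix roots of the equations}\label{roots}

Let $S=\kk[x_0,\dots,x_n]$. The first lemma is known (see \cite{Ch,BH}). We include its proof to make clear that it holds in every characteristic.

\begin{lem}\label{root}
Let $f\in S$ be a form of degree $e\geq 1$. There is a square matrix $A$ of linear forms such that $A^e=f\cdot I$.
\end{lem}
\textbf{Proof.} We may assume $e\geq 2$. Let $\zeta\in\mathbb{C}$ be a primitive $e$-th root of unity. There is a ring homomorphism $\mathbb{Z}[\zeta]\to\kk$, and $f$ is a sum of products of $e$ linear forms. Hence it is enough to treat the form $\sum_{t=1}^s u_{t1}\cdots u_{te}$, in independent variables, over $\mathbb{Z}[\zeta]$.

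We use induction on $s$, starting from the $1\times1$ zero matrix for $s=0$. Let $A'$ be a solution for the first $s-1$ terms. Let $P$ be the $e\times e$ cyclic shift matrix with weights $u_{s1},\dots,u_{se}$, and let $D=\mathrm{diag}(1,\zeta,\dots,\zeta^{e-1})$. Then $P^e=u_{s1}\cdots u_{se}I$, $D^e=I$ and $DP=\zeta PD$. The matrices $\alpha=A'\otimes D$ and $\beta=I\otimes P$ satisfy $\alpha\beta=\zeta\beta\alpha$. The Gaussian binomial coefficients $\binom{e}{i}_\zeta$ vanish for $0<i<e$, so $(\alpha+\beta)^e=\alpha^e+\beta^e$. We take $A=\alpha+\beta$.\qed\\

Let now $C\subset\pn^n$ be a smooth complete intersection of $c=n-1$ forms $f_1,\dots,f_c$ of degrees $d_1,\dots,d_c$. We put
\[
R=S/(f_1,\dots,f_c),\qquad d=d_1\cdots d_c,\qquad \sigma=\sum_{i=1}^c(d_i-1).
\]
The curve $C$ is connected, it has degree $d$, and $\omega_C\cong\of_C(\sigma-2)$. In particular $g\geq 1$ if and only if $\sigma\geq 2$. We fix two linear forms $x,y$ with no common zero on $C$. They define a finite morphism $\pi:C\to\pn^1$ of degree $d$ with $\pi^*\of_{\pn^1}(1)=\of_C(1)$.

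We apply Lemma \ref{root} to each $f_i$ and let the resulting matrices act on different factors of a tensor product. This gives a vector space $V$ of dimension $N>0$ and commuting $S$-linear endomorphisms $A_1,\dots,A_c$ of $S\otimes V$, of degree one, such that $A_i^{d_i}=f_i$. We shall compare $R$ with the graded algebra
\[
B=\kk[z_1,\dots,z_c]/(z_1^{d_1},\dots,z_c^{d_c})=\bigoplus_{j=0}^{\sigma}B_j,\qquad \deg z_i=1 .
\]
Let $h_j=\dim B_j$, so that $h_0=h_\sigma=1$.

\begin{pro}\label{free}
Let $z_i$ act on $R\otimes V$ through $A_i$. Then the natural map $B[x,y]\otimes V\to R\otimes V$ is an isomorphism of graded $B[x,y]$-modules.
\end{pro}
\textbf{Proof.} Since the $A_i$ commute, $S\otimes V$ is a graded module over the polynomial ring $S'=\kk[x,y,z_1,\dots,z_c]$, which has $n+1$ variables. The elements $x,y,z_1^{d_1},\dots,z_c^{d_c}$ act as $x,y,f_1,\dots,f_c$, which form a homogeneous system of parameters of $S$. So they form a regular sequence on $S\otimes V$, with quotient of finite dimension.

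Theref $S\otimes V$ is a finitely generated $S'$-module of depth $n+1$, and it is free by the Auslander--Buchsbaum formula. Its Hilbert series is $N/(1-t)^{n+1}$, so it has a basis in degree zero. In other words $S'\otimes V\to S\otimes V$ is an isomorphism. The statement follows by reducing modulo $z_1^{d_1},\dots,z_c^{d_c}$.\qed\\

In terms of sheaves, Proposition \ref{free} says that
\begin{equation}\label{dec}
\pi_*(V\otimes\of_C)=\bigoplus_{j=0}^{\sigma}B_j\otimes V\otimes\of_{\pn^1}(-j),
\end{equation}
and that $A_i$ acts on the right-hand side through the multiplication $z_i:B_j\to B_{j+1}$. In particular
\begin{equation}\label{hilb}
h^0(C,\of_C(k))=\sum_{j\leq k}(k+1-j)h_j .
\end{equation}

Because the $A_i$ are $R$-linear, $(z_1,\dots,z_c)^l(R\otimes V)$ is an $R$-submodule of $R\otimes V$ for each $l\geq 0$. Let $\II^l\subset V\otimes\of_C$ be the corresponding subsheaf. Then
\begin{equation}\label{ideal}
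\pi_*\II^l=\bigoplus_{j\geq l}B_j\otimes V\otimes\of_{\pn^1}(-j).
\end{equation}

\section{A flag of vector bundles on the projective line}\label{line}

In characteristic zero, the osculating flag of the rational normal curve of degree $k-1$ has the properties listed in the next lemma. We use a variant of it which works over any algebraically closed field.

\begin{lem}\label{flag}
For every $k\geq 1$ there is a flag of subbundles
\[
\of_{\pn^1}^{\,k}=F^0\supset F^1\supset\dots\supset F^k=0
\]
such that $F^i\cong\of_{\pn^1}(-i)^{k-i}$ and $Q^i:=F^0/F^i\cong\of_{\pn^1}(k-i)^{i}$ for $0\leq i\leq k$.
\end{lem}
\textbf{Proof.} Choose $q\in\kk^*$ such that $1,q,\dots,q^{k-1}$ are distinct. Identify $\kk^k$ with the space $\kk[u,v]_{k-1}$ of binary forms, with basis $e_b=u^{k-1-b}v^b$ for $0\leq b<k$. For $0<i<k$ let $F^i$ be the image of the map
\[
\kk[u,v]_{k-1-i}\otimes\of_{\pn^1}(-i)\longrightarrow\kk[u,v]_{k-1}\otimes\of_{\pn^1}
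\]
given by multiplication by $\prod_{m=0}^{i-1}(xv-q^myu)$. This map is injective on every fibre. So the $F^i$ form a flag of subbundles of the required type, and $Q^i$ has rank $i$ and degree $i(k-i)$.

Let $p$ be a polynomial in one variable of degree less than $i$. Where $x\neq 0$, the functional $e_b\mapsto p(q^b)(y/x)^b$ is a linear combination of the evaluations at the points $(u,v)=(1,q^my/x)$, $0\leq m<i$. Hence it vanishes on $F^i$.

For $0\leq s<i$ let $p_s(t)=\prod(t-q^b)$, the product being taken over the $i-1$ integers $b\in\{0,\dots,k-1\}$ outside the interval $[s,s+k-i]$. After multiplication by $x^{k-i+s}y^{-s}$, the functional attached to $p_s$ becomes a morphism
\[
F^0\longrightarrow\of_{\pn^1}(k-i),\qquad e_b\longmapsto p_s(q^b)\,x^{k-i+s-b}\,y^{b-s}.
\]
It vanishes on $F^i$, and its first non-zero component is the one with $b=s$. These $i$ morphisms are therefore generically independent, and they give an injection $Q^i\to\of_{\pn^1}(k-i)^i$. The two bundles have the same rank and degree, so it is an isomorphism.\qed\\

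We extend the notation by setting $F^i=F^0$ for $i<0$ and $F^i=0$ for $i>k$, always with $Q^i=F^0/F^i$.

\section{About curves}\label{curves}

We keep the notation of Section \ref{roots} and assume $g\geq 1$. We fix $k\geq 1$ and put $L=\of_C(k)$ and $r=h^0(L)-1$, so that $\mu(M_L)=-kd/r$.

Consider the trivial bundle $\WW=(V\otimes\of_C)\otimes\pi^*F^0$, of rank $Nk$. For $m\geq 0$ and $a\geq 0$ we define
\[
\KK^m=\sum_{l=0}^{m}\II^l\otimes\pi^*F^{m-l}\ \subset\ \WW,\qquad
T_a=(\WW/\KK^{k+1+a})(a),
\]
and we put $U=\WW/(\II^1\otimes\pi^*F^0)$.

The functor $\pi_*$ is exact. Hence (\ref{dec}), (\ref{ideal}) and the projection formula give
\begin{equation}\label{push}
\begin{aligned}
\pi_*\KK^m&=\bigoplus_{j=0}^{\sigma}B_j\otimes V\otimes F^{m-j}(-j),\\
\pi_*T_a&=\bigoplus_{j=0}^{\sigma}B_j\otimes V\otimes Q^{k+1+a-j}(a-j),\\
\pi_*U&=V\otimes F^0 .
\end{aligned}
\end{equation}
These direct images are locally free, so $\KK^m$, $T_a$ and $U$ have no torsion and are vector bundles on $C$. By Lemma \ref{flag},
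\begin{equation}\label{pieces}
Q^{k+1+a-j}(a-j)\cong
\begin{cases}
\of_{\pn^1}(a-j)^{k} & \text{if } j\leq a,\\
\of_{\pn^1}(-1)^{k+1+a-j} & \text{if } a<j\leq k+a,\\
0 & \text{if } j>k+a.
\end{cases}
\end{equation}

\begin{pro}\label{orth}
Let $T=T_0$. Then $H^0(\WW)\to H^0(T)$ is an isomorphism, and
\[
H^0(M_L\otimes T)=H^1(M_L\otimes T)=0 .
\]
\end{pro}
\textbf{Proof.} The map $\pi_*\WW\to\pi_*T$ is the identity on the summand $j=0$. The other summands of $\pi_*\WW$ have no sections, and the other summands of $\pi_*T$ are sums of copies of $\of_{\pn^1}(-1)$. This proves the first assertion and shows that $\chi(T)=Nk$. Moreover, (\ref{pieces}) and (\ref{hilb}) give
\[
d\cdot\rk T=N\Big(k+\sum_{j=1}^{k}(k+1-j)h_j\Big)=Nr .
\]
By the Riemann--Roch theorem,
\[
\chi(M_L\otimes T)=r\,\chi(T)-kd\cdot\rk T=0 .
\]

By (\ref{syz}), $H^0(M_L\otimes T)$ is the kernel of the multiplication map
\[
H^0(L)\otimes H^0(T)=H^0(\WW(k))\longrightarrow H^0(T(k)),
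\]
so it is isomorphic to $H^0(\KK^{k+1}(k))$. By Lemma \ref{flag}, the bundle $F^{k+1-j}(-j)$ is a sum of copies of $\of_{\pn^1}(-k-1)$ if $j\leq k+1$, and of $\of_{\pn^1}(-j)$ if $j>k+1$. Then (\ref{push}) gives $H^0(\KK^{k+1}(k))=0$. Since $\chi(M_L\otimes T)=0$, the group $H^1(M_L\otimes T)$ vanishes too.\qed\\

This is already enough for semistability. To exclude subbundles of the same slope as $M_L$, we use the remaining bundles $T_a$.

\begin{lem}\label{chain}
There are exact sequences
\begin{gather}
0\longrightarrow Z\longrightarrow T_0\longrightarrow U\longrightarrow 0,\label{first}\\
0\longrightarrow Z_a\longrightarrow T_a^{\oplus c}\xrightarrow{(A_1,\dots,A_c)}T_{a+1}\longrightarrow U(a+1)\longrightarrow 0\qquad(a\geq 0)\label{next}
\end{gather}
with $H^1(Z)=H^1(Z_a)=0$. The maps onto $U$ and $U(a+1)$ are induced by the projection $\WW\to U$.
\end{lem}
\textbf{Proof.} Since $F^m=0$ for $m\geq k$, we have $\KK^m\subset\II^1\otimes\pi^*F^0$ for such $m$. So $U(a)$ is a quotient of $T_a$, and on direct images the quotient map is the projection onto the summand $j=0$. By (\ref{pieces}), $\pi_*Z$ is a sum of copies of $\of_{\pn^1}(-1)$, whence $H^1(Z)=0$.

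The morphism $A_i:\WW\to\WW(1)$ sends $\KK^m$ into $\KK^{m+1}(1)$, so it induces a morphism $T_a\to T_{a+1}$. The direct image of $(A_1,\dots,A_c)$ is the sum over $j$ of the linear maps
\[
(z_1,\dots,z_c):B_j^{\oplus c}\longrightarrow B_{j+1},
\]
each tensored with the identity of $V\otimes Q^{k+1+a-j}(a-j)$. These linear maps are surjective, so the cokernel of $(A_1,\dots,A_c)$ is $U(a+1)$. The direct image of its kernel $Z_a$ is a sum of copies of the bundles (\ref{pieces}), none of which has a non-zero $H^1$.\qed\\

\begin{pro}\label{key}
Let $G\neq 0$ be a globally generated vector bundle on $C$ with $H^0(G^*)=0$. If the multiplication map $H^0(G)\otimes H^0(T)\to H^0(G\otimes T)$ is surjective, then $\mu(G)\geq kd$.
\end{pro}
\textbf{Proof.} Since $G$ is a quotient of a trivial bundle, $H^1(G\otimes E)=0$ for every coherent sheaf $E$ on $C$ with $H^1(E)=0$. This applies to $Z$, to $Z_a$ and to $U(-1)$. For $a\geq 0$ consider the natural maps
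\begin{align*}
\varphi_a&:H^0(G\otimes\WW(a))\longrightarrow H^0(G\otimes T_a),\\
\psi_a&:H^0(G\otimes\WW(a))\longrightarrow H^0(G\otimes U(a)).
\end{align*}
By the first part of Proposition \ref{orth}, our hypothesis means that $\varphi_0$ is surjective.

\begin{enumerate}
\item \emph{All the maps $\psi_a$ are surjective.} For $a=0$ this follows from the surjectivity of $\varphi_0$, from (\ref{first}) and from $H^1(G\otimes Z)=0$. Since $H^1(G\otimes U(-1))=0$, the bundle $\pi_*(G\otimes U)$ is a sum of line bundles of non-negative degree. Hence
\[
H^0(G\otimes U(a))=\kk[x,y]_a\cdot H^0(G\otimes U),
\]
and the claim follows for all $a$.

\item \emph{All the maps $\varphi_a$ are surjective.} Assume that $\varphi_a$ is surjective and let $s\in H^0(G\otimes T_{a+1})$. Because $\psi_{a+1}$ is surjective, we can subtract from $s$ an element of the image of $\varphi_{a+1}$ and suppose that $s$ maps to zero in $G\otimes U(a+1)$. By (\ref{next}) and $H^1(G\otimes Z_a)=0$, we can then write $s=\sum A_is_i$ with $s_i\in H^0(G\otimes T_a)$. If $s_i=\varphi_a(t_i)$, we get $s=\varphi_{a+1}(\sum A_it_i)$.
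\end{enumerate}

We now take $a=\sigma-2$, which is non-negative because $g\geq 1$. Since $\of_C(a)\cong\omega_C$, we have an exact sequence
\[
0\longrightarrow P\longrightarrow\WW\otimes\omega_C\longrightarrow T_{\sigma-2}\longrightarrow 0,
\qquad P=\KK^{k+\sigma-1}(\sigma-2).
\]
In the formula (\ref{push}) for $\pi_*\KK^{k+\sigma-1}$ only the summand $j=\sigma$ is non-zero. Since $h_\sigma=1$ and $F^{k-1}\cong\of_{\pn^1}(1-k)$, we find $\pi_*P\cong\of_{\pn^1}(-k-1)^N$. So $\rk P=N/d$ and $\chi(P)=-kN$.

As $\varphi_{\sigma-2}$ is surjective, $H^1(G\otimes P)$ injects into $H^1(G\otimes\omega_C)^{Nk}$. The latter group is zero by Serre duality, because $H^0(G^*)=0$. Therefore
\[
0\leq\chi(G\otimes P)=-kN\,\rk G+\frac{N}{d}\deg G,
\]
that is $\mu(G)\geq kd$.\qed\\

\textbf{Proof of Theorem \ref{tcurve}.} Suppose that $M_L$ has a subbundle $E$ of rank $\rho$, with $0<\rho<r$ and $\mu(E)\geq\mu(M_L)$. Since $\chi(M_L\otimes T)=0$, the Riemann--Roch theorem gives
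\[
\chi(E\otimes T)=\rho\cdot\rk T\cdot\big(\mu(E)-\mu(M_L)\big)\geq 0 .
\]
On the other hand $H^0(E\otimes T)\subset H^0(M_L\otimes T)=0$. It follows that $\mu(E)=\mu(M_L)$ and $H^1(E\otimes T)=0$.

Define $G'$ by the exact sequence
\[
0\longrightarrow E\longrightarrow H^0(L)\otimes\of_C\longrightarrow G'\longrightarrow 0 .
\]
Then $G'$ is globally generated, and it is a vector bundle because it is an extension of $L$ by $M_L/E$. Its degree is $\rho kd/r$, so
\begin{equation}\label{small}
0<\deg G'<kd .
\end{equation}
The vanishing of $H^1(E\otimes T)$ shows that $H^0(L)\otimes H^0(T)\to H^0(G'\otimes T)$ is surjective. A fortiori, so is $H^0(G')\otimes H^0(T)\to H^0(G'\otimes T)$.

A non-zero morphism from a globally generated bundle to $\of_C$ is non-zero on sections, and therefore splits. So we can write $G'=G\oplus\of_C^b$ with $H^0(G^*)=0$. The summand $G$ is globally generated, it is non-zero by (\ref{small}), and its multiplication map with $T$ is again surjective. Proposition \ref{key} gives $\deg G'=\deg G\geq kd$, in contradiction with (\ref{small}).\qed\\

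Applied to the subbundles which come from linear subseries, the theorem says that $|\of_C(k)|$ is linearly stable in the sense of Mumford \cite{Mu}. This can be stated as follows.

\begin{cor}
Let $C$ and $L$ be as in Theorem \ref{tcurve}, and let $D$ be a non-zero effective divisor on $C$ such that $h^0(L(-D))\geq 2$. Then
\[
h^0(L)-h^0(L(-D))>\frac{h^0(L)-1}{\deg L}\,\deg D .
\]
\end{cor}
\textbf{Proof.} Put $s=h^0(L(-D))-1$, so that $0<s<r$, and let $L'\subset L(-D)$ be the subsheaf generated by the global sections. Then $M_{L'}$ is a subsheaf of $M_L$ of rank $s$. By stability $kd-\deg D\geq\deg L'>skd/r$, which is the required inequality.\qed\\

\textbf{Remark.} In positive characteristic one cannot replace stability by strong semistability in Theorem \ref{tcurve}. There are smooth plane curves of arbitrarily large degree on which a Frobenius pull-back of $T_{\pn^2}$ is not semistable (see \cite{Br}).

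\section{About varieties of higher dimension}\label{higher}

Theorem \ref{tcurve} imposes no condition on the multidegree. So we can cut $X$ by hypersurfaces of degree so large that no section of $L$ is lost. We use the following observation, made for curves on surfaces in \cite[Proposition 3]{Ca}.

\begin{lem}\label{res}
Let $Y\subset X\subset\pn^n$ be two normal complete intersections of positive dimension, and let $L=\of_X(k)$. Then
\[
(M_L)_{|Y}\cong M_{\of_Y(k)}\oplus\of_Y^{\,b},
\]
where $b$ is the dimension of the kernel of $H^0(X,L)\to H^0(Y,\of_Y(k))$.
\end{lem}
\textbf{Proof.} Both spaces of sections are quotients of $S_k$, so the restriction map is surjective. After choosing a splitting, the evaluation map of $L$ restricted to $Y$ becomes the evaluation map of $\of_Y(k)$ on one summand and zero on the other.\qed\\

\textbf{Proof of Theorem \ref{tvar}.} Let $E\subset M_L$ be a subsheaf with $0<\rk E<\rk M_L$. We may assume that $M_L/E$ is torsion-free. Since $X$ is normal, there is a closed subset $\Sigma\subset X$ of codimension at least $2$ outside which $X$ is smooth and $M_L/E$ is locally free.

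Let $C$ be the intersection of $X$ with $\dim X-1$ general hypersurfaces of degree $t=k+2$. It does not meet $\Sigma$, and by Bertini's theorem it is a smooth complete intersection curve. Its genus is positive because $t\geq 3$.

Since $t>k$, the ideals of $X$ and $C$ coincide in degree $k$. Lemma \ref{res} then gives $(M_L)_{|C}\cong M_{\of_C(k)}$, and this bundle is stable by Theorem \ref{tcurve}. As $E_{|C}$ is a proper non-zero subbundle of it, we get
\[
t^{\dim X-1}\mu(E)=\mu(E_{|C})<\mu\big((M_L)_{|C}\big)=t^{\dim X-1}\mu(M_L).
\]
Hence $M_L$ is $\mu$-stable.\qed\\

\begin{cor}\label{restr}
Let $n\geq 2$ and $k\geq 1$, and let $X\subset\pn^n$ be a normal complete intersection of positive dimension, defined by equations of degrees $d_1,\dots,d_c$. The restriction of $M_{\of_{\pn^n}(k)}$ to $X$ is $\mu$-semistable if and only if $d_i>k$ for all $i$. In this case it is $\mu$-stable, unless $X$ is a plane conic.
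\end{cor}
\textbf{Proof.} We apply Lemma \ref{res} to $X\subset\pn^n$. If $d_i\leq k$ for some $i$, the restriction has negative slope and a trivial summand, so it is not $\mu$-semistable. Otherwise it is isomorphic to $M_{\of_X(k)}$ and $X$ is not a line. The statement then follows from Theorems \ref{tcurve} and \ref{tvar}, and from the description of the syzygy bundles of a conic given in the introduction.\qed\\

\textbf{Remark.} For $k=1$, Corollary \ref{restr} says that $T_{\pn^n}$ remains $\mu$-stable on every non-degenerate normal complete intersection of positive dimension other than a conic. In characteristic zero, tensor products of $\mu$-semistable bundles are $\mu$-semistable (see \cite[Theorem 3.1.4]{HL}). Hence in that case all the Schur powers of $T_{\pn^n}$ remain $\mu$-semistable on every non-degenerate smooth complete intersection of positive dimension.

\end{document}
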